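# Model checking the countdown μ-calculus on pushdown systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The countdown μ-calculus of Kołodziejski and Klin adds ordinal approximations of fixpoints to the modal μ-calculus. We prove that its model checking problem is decidable on pushdown and prefix-recognizable systems, for arbitrary ordinals and arbitrary nesting of operators. Definable sets of configurations are effectively regular, and closure ordinals are computable and smaller than $\omega^\omega$. For countdowns from powers of $\omega$ the problem is ExpTime-complete, as it is for the classical calculus. We also show that over infinite words the whole calculus is contained in MSO+U, which answers a question of Kołodziejski and Klin for these models.

## 1 Introduction

Pushdown systems are the standard model of recursive programs. Although they have infinitely many configurations, they can be verified against the modal μ-calculus. Model checking is ExpTime-complete [16], definable sets of configurations are regular [6, 14], and both facts extend to the infinitely branching *prefix-recognizable* systems [6, 7].

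The μ-calculus cannot express that some quantity, such as the number of consecutive returns from procedures, is unbounded. The logic MSO+U [3] can, but it is undecidable even on a single infinite path [5]. Kołodziejski and Klin [10] proposed the *countdown μ-calculus* as a more tractable alternative. Its operators $\mu^\alpha$ and $\nu^\alpha$ stop the computation of a fixpoint at the ordinal stage $\alpha$. The one algorithm given in [10] for the full calculus is model checking on finite systems. There every infinite countdown is an ordinary fixpoint, so the new expressive power plays no role.

In this paper we show that the classical results on pushdown and prefix-recognizable systems hold for the full countdown calculus. On such a system every formula defines an effectively regular set, and a countdown from $\omega^\omega$ or more is an ordinary fixpoint (Theorem 6). For countdowns from powers of $\omega$, model checking takes exponential time, however the operators are nested (Theorem 8). The same method applies to the question, left open in [10], of whether countdown formulas can be translated to MSO+U. Over infinite words they can (Theorem 13).

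The closest earlier decidability results concern pushdown $\omega B$-games [8] and two-way cost automata [1], where one asks for a single finite bound. Parys [12] handles an extension of MSO even on recursion schemes, but his unbounding quantifier cannot refer to infinite set parameters, such as the stages of an enclosing fixpoint. In a countdown game both players own counters. They may choose new values infinitely often, each choice may depend on the opponent's earlier ones, and the values may be transfinite. Closure ordinals over *all* models, a different question from ours, are studied in [11].

Three known ideas enter the proofs. Recording the dependencies between stages of an induction in a labelling of a tree is due to Blumensath, Otto and Weyer [2]. Replacing boundedness by an $\omega$-regular condition that is equivalent to it on regular objects is due to Bojańczyk [3, 4]. Our finite game extends the reduction of Walukiewicz [16].

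## 2 Preliminaries

**Fixpoints.** The *stages* of a monotone map $F$ on a powerset are $F^\alpha=\bigcup_{\beta<\alpha}F(F^\beta)$. Its least fixpoint is $F^\infty$, and its *closure ordinal* $\mathrm{cl}(F)$ is the least $\alpha$ with $F^\alpha=F^\infty$. Put $F_X(Y)=F(X\cup Y)$. Induction on $\gamma\ge1$ gives, for all $\delta$ and all $\beta\geq 1$,

$$F^{\delta+\gamma}=(F_{F^\delta})^\gamma,\qquad F^{\beta\cdot\gamma}=\big(X\mapsto (F_X)^\beta\big)^\gamma. \tag{1}$$

**Countdown μ-calculus.** Formulas are built from variables, $\top$, $\bot$, $\vee$, $\wedge$, modalities $\langle\tau\rangle$ and $[\tau]$, and operators $\mu^\alpha_i\bar x.\bar\varphi$ and $\nu^\alpha_i\bar x.\bar\varphi$, where $\alpha$ is an ordinal or $\infty$. Let $F$ be the map on tuples of sets defined by $\bar\varphi$. Then $\mu^\alpha_i\bar x.\bar\varphi$ denotes the $i$-th component of $F^\alpha$. For $\nu^\alpha$ one takes instead the complement of the $\alpha$-th stage of the dual map $X\mapsto\neg F(\neg X)$.

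In inputs to algorithms, an ordinal below $\omega^\omega$ is written as $\omega^{k_1}+\dots+\omega^{k_s}$, with $k_1\ge\dots\ge k_s$ in unary. Of any other ordinal we only need to know that it is at least $\omega^\omega$.

**Countdown games.** These are played by ∃ve and ∀dam on a graph whose positions carry *ranks* from a finite linear order. Each rank has an owner and is *standard* or *nonstandard*. Each nonstandard rank has an ordinal counter with a fixed initial value. A visit to rank $r$ restores the counters below $r$ to their initial values, and if $r$ is nonstandard then its owner must decrease its counter. A player who cannot move loses. An infinite play is lost by the owner of the greatest rank seen infinitely often.

By the adequacy theorem [10, Section 5.1], a sentence holds at a point iff ∃ve wins its semantic game, whose positions are pairs of a point and a subformula. The bodies of each binder share a rank, which exceeds the ranks used inside them. This rank belongs to ∃ve for $\mu^\alpha$ and to ∀dam for $\nu^\alpha$. It is standard if $\alpha=\infty$, and otherwise has initial value $\alpha$. Other subformulas have the least rank, which is standard. We give distinct binders distinct ranks.

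**Systems.** The points of a *prefix-recognizable system* are the words over a finite alphabet $\Gamma$. Each action is a finite union of relations $\{(uw,vw)\mid u\in U,\ v\in V,\ w\in W\}$, where $U,V,W$ are given by nondeterministic finite automata. Pushdown systems are a special case, with the control state as the first letter.

**Example 1.** Consider the pushdown rules $p\xrightarrow{b}p\gamma$, $p\xrightarrow{b}q$ and $q\gamma\xrightarrow{a}q$. The sentence $\nu^\omega_1(x_1,x_2).(\langle b^*\rangle x_2,\langle a\rangle x_2)$ says that for every $n$ there is a path labelled by a word in $b^*a^n$. It holds at $p$, but fails if $\omega$ is replaced by $\infty$.

**The binary tree.** Let $T=\{0,1\}^*$ with its two successor relations. A subset of $T$ is *regular* if it is a regular language. Reversing words and coding letters in binary interprets every prefix-recognizable system in $T$ by MSO formulas, and this coding preserves and reflects regularity. We use the following facts. The first two are Rabin's tree theorem and basis theorem, see [15].

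- **(T1)** MSO formulas over $T$ translate effectively to nondeterministic parity tree automata. The MSO theory of $T$ is decidable, and sets definable from regular parameters are effectively regular.
- **(T2)** If $\exists\bar X.\psi$ holds with regular parameters, then it has a regular witness $\bar X$.
- **(T3)** Let $E\subseteq T^2$ be definable from regular parameters. There is a morphism $h$ from $T$ to a finite monoid such that, when $w$ is the longest common prefix of $wx$ and $wy$, the triple $(h(w),h(x),h(y))$ determines whether $(wx,wy)\in E$. In particular, $E$ is an automatic relation.
- **(T4)** Every automatic well-founded partial order has height below $\omega^\omega$ [9, Theorem 1.1].

For (T3), eliminate the parameters, which are definable, and take a tree automaton for $E$. Let $h(w)$ record the first letter of $w$, if any, and the changes of state possible along $w$ when all side subtrees are unmarked and accepted.

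## 3 Countdown over the binary tree

The $\omega$-th stage of an MSO-definable operator is in general not MSO-definable from the parameters of the operator. It becomes definable if the definition only has to be correct on regular parameters.

**Definition 2.** A map $F:\mathcal P(T)^k\to\mathcal P(T)$ is *tame* if there is an MSO formula $\psi(u,\bar Z)$ that defines $F(\bar Z)$ whenever all the sets $\bar Z$ are regular.

By (T1), tame maps send regular sets to regular sets, so they are closed under composition. Maps with several outputs need no separate treatment, as a tuple $(X_1,\dots,X_n)$ is definably coded by $\bigcup_i0^i1X_i$.

**Theorem 3.** *Let $F(X,\bar Z)$ be tame and monotone in $X$, with stages taken in $X$.*

1. *For every $\alpha$, including $\infty$, the map $\bar Z\mapsto F^\alpha$ is effectively tame. One formula works for all $\alpha\ge\omega^\omega$.*
2. *For regular $\bar Z$, the ordinal $\mathrm{cl}(F)$ is computable and smaller than $\omega^\omega$.*

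### 3.1 Derivations

Let $G$ be a monotone map on a powerset, and write $R(u)=\{v\mid(u,v)\in R\}$. A *derivation* for $G$ is a set $D$ with an acyclic relation $R\subseteq D^2$ such that $u\in G(R(u))$ for all $u\in D$. A *chain* is a subset of $D$ linearly ordered by the transitive closure $R^+$. The derivation is *well-founded* if it has no infinite $R$-path. In that case, by induction, every element of height $\beta$ lies in $G^{\beta+1}$.

A relation $R$ *supports* $G$ if, for every $\beta$,

$$u\in G^{\beta+1}\setminus G^\beta\quad\text{implies}\quad R(u)\subseteq G^\beta\ \text{ and }\ u\in G(R(u)).$$

Restricting such an $R$ to any stage gives a well-founded derivation. On a finite stage $G^n$, its chains have at most $n$ elements. Conversely, every derivation with chains of bounded size is contained in $G^\omega$.

MSO cannot quantify over binary relations, but supports can be coded by sets.

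**Lemma 4.** *Let $G(X,\bar Z)$ be MSO-definable on all arguments and monotone in $X$. One can compute an MSO formula $\theta(u,v,\bar P,\bar Z)$ such that, for every $\bar Z$, some sets $\bar P$ make $\theta$ define a relation that supports $G$.*

MSO cannot express boundedness either, but for regular parameters a weaker condition suffices.

**Lemma 5.** *If a strict partial order on $T$ is definable from regular parameters and has arbitrarily large finite chains, then it has an infinite chain.*

Both lemmas are proved in Appendix A.

### 3.2 Eliminating countdown

*Proof of Theorem 3.* Let $\psi(u,X,\bar Z)$ witness that $F$ is tame. For arbitrary arguments put

$$G(X,\bar Z)=\{u\mid \exists Y\subseteq X.\ \psi(u,Y,\bar Z)\}.$$

This map is monotone and MSO-definable. On regular arguments it agrees with $F$. One inclusion follows by taking $Y=X$. For the other, (T2) provides a regular witness $Y$, and then $u\in F(Y,\bar Z)\subseteq F(X,\bar Z)$. Take $\theta$ for $G$ from Lemma 4.

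*The stage $\omega$.* For regular $\bar Z$, the finite stages of $F$ are regular and equal to those of $G$, so $F^\omega=G^\omega$. Consider the following MSO property of $u$:

> There are $D\ni u$ and $\bar P$ such that $\theta$, restricted to $D$, is a derivation for $G$ with no infinite chain.

Every $u\in G^n$ has this property, with $D=G^n$. Conversely, suppose that it holds for $u$ and regular $\bar Z$. By (T2) we may choose $D$ and $\bar P$ regular. By Lemma 5 the chains have bounded size, so $u\in G^\omega$. Hence $F^\omega$ is tame.

*Stages below $\omega^\omega$.* Consider the ordinals $\alpha$ such that $F^\alpha$ is effectively tame for *every* tame monotone $F$. They include $0$, $1$ and $\omega$, and by (1) they are closed under sum and product. So they include all ordinals below $\omega^\omega$.

*Later stages.* Fix regular $\bar Z$. All $F^\alpha$ with $\alpha<\omega^\omega$ are now known to be regular, so by induction $F^\alpha=G^\alpha$ for these $\alpha$. By Lemma 4, some $\bar P$ makes $\theta$ a well-founded derivation on $G^\infty$. This is an MSO property of $\bar P$, so $\bar P$ can be chosen regular. By (T3) and (T4), the derivation has height below $\omega^\omega$. Thus $\mathrm{cl}(F)=\mathrm{cl}(G)<\omega^\omega$, and the usual MSO definition of $G^\infty$ works for every $\alpha\ge\omega^\omega$.

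*Computing the closure ordinal.* Consider the tame monotone map that sends $(X,Y)$ to $(F(X),T)$ if $F^\infty\subseteq X$, and to $(F(X),\emptyset)$ otherwise. The second component of its $\alpha$-th stage is nonempty iff $\mathrm{cl}(F)<\alpha$. This inequality is therefore decidable, and so is $\mathrm{cl}(F)=\alpha$. It remains to enumerate the ordinals below $\omega^\omega$. ∎

## 4 Decidability of model checking

**Theorem 6.** *Consider a prefix-recognizable system, a countdown formula $\varphi$, and a valuation of its free variables by regular sets.*

1. *The set of points satisfying $\varphi$ is effectively regular. In particular, model checking is decidable.*
2. *This set does not change when all ordinals $\alpha\ge\omega^\omega$ in $\varphi$ are replaced by $\infty$.*
3. *If $\varphi$ begins with a binder, then the closure ordinal of its induction is computable and smaller than $\omega^\omega$.*

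*Proof.* Interpret the system in $T$. By induction on formulas, the meaning of a formula is an effectively tame function of the valuation. Connectives and modalities are MSO-definable. For $\mu^\alpha$ use Theorem 3, and for $\nu^\alpha$ apply it to the dual map. The replacement in (2) does not change the MSO formula that is constructed. Item (3) is Theorem 3(2). ∎

The bound $\omega^\omega$ cannot be lowered.

**Example 7.** Take letters $\gamma_1,\dots,\gamma_k$ and edges $\gamma_iw\to vw$ for all $v\in\{\gamma_1,\dots,\gamma_{i-1}\}^*$. The height of $\gamma_iw$ is the height of $w$ plus $\omega^{i-1}$. So $\mu^\infty x.\Box x$ has closure ordinal $\omega^k$ on this system.

The proof of Theorem 6 is uniform in the valuation. By (T1) and (T2), one can therefore also decide whether *some* regular valuation makes $\varphi$ true at a given point.

## 5 Pushdown countdown games

The algorithm above translates an MSO formula to an automaton at every countdown operator, which gives no elementary bound. A reduction between games treats all operators at once.

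**Theorem 8.** *Model checking of countdown sentences on pushdown or prefix-recognizable systems is ExpTime-complete, provided that every ordinal below $\omega^\omega$ in the sentence is a power of $\omega$. Without this proviso, it takes time exponential in the system and doubly exponential in the sentence.*

The lower bound holds already for the classical calculus [16]. For the upper bound, Theorem 6(2) lets us assume that every ordinal in the sentence is below $\omega^\omega$.

### 5.1 From formulas to eager games

We first pass to games whose counters hold natural numbers, chosen as soon as the counters are reset.

**Definition 9.** An *eager game* has a finite set $Q$ of states divided between the players, a stack alphabet, and ranks $0,\dots,d$. Each rank has an owner and is standard or nonstandard, and $0$ is standard. Depending on the state and the top stack symbol, the owner of the state chooses among transitions of three kinds:

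- a *skip*, which changes only the state and carries a rank;
- a *push* of a symbol, with a change of state;
- a *pop* into a new state.

Pushes and pops have rank $0$. The initial stack consists of one symbol, which is never popped.

Each nonstandard rank has a counter in $\mathbb N$. At the start, the owners choose the values of all counters, from the highest rank down. A move of rank $r$ first decreases the counter of $r$, if there is one, by $1$. If that counter was $0$, its owner loses. Then the counters below $r$ are chosen anew by their owners, again from the highest down. Stuck players and infinite plays are judged as in countdown games.

**Lemma 10.** *Given a prefix-recognizable system, a point, and a sentence $\varphi$ with ordinals below $\omega^\omega$, one can construct an eager game won by ∃ve iff $\varphi$ holds at that point. The construction takes time polynomial in the input size and $2^{|\varphi|}$. If all the ordinals are powers of $\omega$, it takes polynomial time.*

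*Proof.* An ordinal is stored as its digits in base $\omega$, with one counter per digit. See Appendix B. ∎

### 5.2 From eager games to finite games

In Walukiewicz's reduction, ∃ve declares at each push which returns are good for her. Here both players make declarations, each for the ranks he or she owns. Each declaration must also name the earlier declarations on which it relies.

Fix an eager game $\mathcal G$. A *verdict* is a map $s:\{0,\dots,d\}\times Q\to\{\exists,\forall\}$. The intended reading is that $s(r,p)$ wins if the top symbol is popped into $p$ and the greatest rank from now until then is $r$. Put

$$(s{\uparrow}r)(r',p)=s(\max(r,r'),p).$$

Let $r$ belong to player $Z$. An *offer* for $r$ under $s$ is a pair $(A,B)$ of subsets of $\{p\mid s(r,p)=Z\}$. The verdict $s{\uparrow}(r,A,B)$ agrees with $s$ above $r$. It assigns to $Z$ exactly the states in $B$ at rank $r$, and exactly the states in $A$ at each lower rank. So $Z$ promises to pop into $B$ if rank $r$ is seen again, and into $A$ if only lower ranks are seen.

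**Definition 11.** The main positions of the finite game $\widehat{\mathcal G}$ are triples $(q,\gamma,s)$ of a state, a stack symbol and a verdict. The game starts in the initial state and symbol of $\mathcal G$, with any fixed verdict. From $(q,\gamma,s)$, the owner of $q$ chooses a transition of $\mathcal G$, and loses if there is none.

- A skip to $q'$ of rank $r$ is a step of rank $r$ to $(q',\gamma,s{\uparrow}r)$.
- A pop into $p$ ends the play, and $s(0,p)$ wins.
- A push of $\gamma'$ with new state $q'$ starts a negotiation of a new verdict $s'$. The pairs $(r,p)$ are treated in a fixed order. The owner $Z$ of $r$ either *gives up*, making $s'(r,p)$ the opponent, or makes an offer $(A,B)$ for $r$ under $s$. The opponent either *accepts*, making $s'(r,p)=Z$, or *challenges*.
  - A challenge ends the negotiation with a *jump*: a step of rank $r$ to $(p,\gamma,s{\uparrow}(r,A,B))$.
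  - If nobody challenges, the negotiation ends with a *descent*: a step of rank $0$ to $(q',\gamma',s')$.

Number the descents of a play. An *$r$-thread* is a sequence of states $p_i,p_{i+1},\dots$, indexed by consecutive descents, such that an offer $(A_l,B_l)$ for $(r,p_l)$ is accepted at descent $l$, and $p_l\in A_{l+1}\cup B_{l+1}$. The thread *ticks* at descent $l+1$ if $p_l\in B_{l+1}$.

A rank $r$ is *overused* in an infinite play if infinitely many steps have rank $r$, or if $r$ is nonstandard and some $r$-thread ticks infinitely often. The owner of the greatest overused rank loses.

Ticks stand for decrements that would occur if the stack were unwound. The winning condition prevents a player from relying on ever longer sequences of them.

**Theorem 12.** *The games $\mathcal G$ and $\widehat{\mathcal G}$ have the same winner.*

*Proof.* The winner of $\widehat{\mathcal G}$ simulates it, using the opponent's actual counter values to generate the opponent's offers. Pumping in a finite-memory winning strategy then bounds the winner's own decrements, in terms of the stack height and the opponent's *higher* counters. These are known when the winner has to choose a value. See Appendix C. ∎

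*Proof of Theorem 8.* With accepted offers recorded in its negotiation positions, $\widehat{\mathcal G}$ has size exponential in that of $\mathcal G$. For each $r$, the plays that overuse $r$ are recognized by a nondeterministic Büchi automaton with $O(|Q|)$ states. It has an equivalent deterministic parity automaton with exponentially many states and $O(|Q|)$ priorities [13].

Run these $d+1$ automata in parallel. The winner depends only on which of the polynomially many pairs of a rank and a priority occur infinitely often. Latest appearance records [15] therefore give a parity game with exponentially many positions and polynomially many priorities, which can be solved in exponential time. Lemma 10 and Theorem 12 complete the proof. ∎

## 6 Countdown calculus vs. MSO+U

The logic MSO+U extends MSO with a quantifier stating that a formula holds for arbitrarily large finite sets. An infinite word is a model with points $\mathbb N$, whose $j$-th letter labels the edge from $j$ to $j+1$.

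**Theorem 13.** *Over infinite words, every countdown sentence, with arbitrary ordinals, is equivalent to a sentence of MSO+U.*

The converse fails, by the topological argument in [10, Section 1].

*Proof.* Regard tuples of subsets of $\mathbb N$ as annotations of the word. Call a map $F$ on such tuples *future definable* if there are MSO+U-definable languages $L_i$ such that $j$ is in the $i$-th component of $F(\bar X)$ iff the suffix from $j$ of the annotated word is in $L_i$. These maps include the connectives and modalities, and are closed under composition and duals. It suffices to show that all stages of a monotone future definable $F$ are future definable functions of its parameters. We view $F$ as acting on subsets of $\mathbb N\times\{1,\dots,n\}$.

*Classes.* Every MSO+U-definable language has finitely many left quotients. Indeed, this holds for atomic formulas and is preserved by Boolean operations. If $\mathsf Q$ is $\exists$ or $\mathsf U$, the quotient of $\mathsf QX.L$ by a finite word is the union of the languages $\mathsf QX.(w^{-1}L)$, where $w$ ranges over the finitely many $X$-annotations of that word.

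Define the *class* of an annotated word as the set of quotients of the languages $L_i$ that contain it. There are finitely many classes, say $K$. The class of $aw$ is determined by the letter $a$ and the class of $w$.

*A support.* Fix the word and the parameters. Let $\tau_l(\beta)$ be the class of the suffix from $l$, annotated with $F^\beta$. For each class $\tau$ of this form, let $b_l(\tau)$ be the least $\beta$ with $\tau_l(\beta)=\tau$. Given $u=(j,i)\in F^{\beta+1}\setminus F^\beta$, define for $l\ge j$

$$\kappa_j=\tau_j(\beta),\qquad\beta_l=b_l(\kappa_l),\qquad\kappa_{l+1}=\tau_{l+1}(\beta_l).$$

Let $R(u)$ be empty before $j$ and agree with $F^{\beta_l}$ at each position $l\ge j$. We have $\beta\ge\beta_j\ge\beta_{j+1}\ge\cdots$, so $R(u)\subseteq F^\beta$ and the sequence is eventually constant. Hence, for large $l$, the suffix from $l$ annotated with $R(u)$ has class $\kappa_l$. By downward induction this holds for all $l\ge j$, and so $u\in F(R(u))$. Thus $R$ supports $F$.

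Label each position $l$ with two pieces of data:

- the initial class of each element $(l,i)$ of $F^\infty$;
- for each class $\tau$, the annotation of $F^{b_l(\tau)}$ at $l$ and the class $\tau_{l+1}(b_l(\tau))$.

There are finitely many labels, and a fixed MSO formula defines $R$ from the labelling.

*Stages below $\omega^\omega$.* By Section 3.1, $u\in F^\omega$ iff some labelling defines, on some set $D\ni u$, a derivation with chains of bounded size. This is expressible in MSO+U. Membership in a stage depends only on the suffix, so $F^\omega$ is future definable. By (1), so is $F^\alpha$ for every $\alpha<\omega^\omega$.

*Later stages.* Suppose that $u\in F^{\lambda+1}\setminus F^\lambda$ for a limit ordinal $\lambda$. If some $\beta_l$ were below $\lambda$, then $R(u)$ would lie in the union of $F^{\beta_l}$ and a finite subset of $F^\lambda$. It would then lie in a stage below $\lambda$, giving $u\in F^\lambda$. So for all large $l$, the function $b_l$ takes the value $\lambda$.

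Each $b_l$ has at most $K$ values, so there are at most $K$ such limit ordinals. Therefore $\mathrm{cl}(F)\le\omega\cdot(K+1)$ for all words and parameters, which covers the remaining stages. ∎

## 7 Further issues

Theorem 13 does not extend to trees as stated: the sentences $\nu^\alpha x.\Diamond x$ for countable $\alpha$ define uncountably many different properties of countable trees. We do not know whether it extends when the only countdown is from $\omega$. We also leave open model checking on higher-order pushdown systems. There the analogue of Lemma 5 fails, as the blocks of $aba^2ba^3b\cdots$ show. The satisfiability conjecture of [10] is not addressed here.

## A Proofs of Lemmas 4 and 5

*Proof of Lemma 4.* Take a nondeterministic parity automaton that accepts the tree labelled by $(\{u\},Y,\bar Z)$ iff $u\in G(Y,\bar Z)$, and fix $\bar Z$. For $X\subseteq T$, we define a parity game $H(X)$ in which ∃ve builds a run outwards from a node.

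Her positions are $\mathsf{start}(v)$, $\mathsf{down}(v,q)$ and $\mathsf{up}(vi,q)$, where $i\in\{0,1\}$. In each of them she picks a transition at $v$, say from $q'$ to $(q_0,q_1)$, whose label agrees with $\bar Z$. It must satisfy the following conditions.

- The label marks $v$ as the distinguished node iff the position is $\mathsf{start}(v)$.
- In $\mathsf{down}(v,q)$, we have $q'=q$.
- In $\mathsf{up}(vi,q)$, we have $q_i=q$.

∀dam then moves to $\mathsf{down}(v0,q_0)$, $\mathsf{down}(v1,q_1)$ or $\mathsf{up}(v,q')$, but not back in the direction from which the play came. If the label puts $v$ in $Y$, he may instead move to $\mathsf{stop}(v)$, where ∃ve wins iff $v\in X$. At $\mathsf{up}(\varepsilon,q)$ she wins iff $q$ is initial. Infinite plays eventually follow a branch downwards and are judged by the acceptance condition.

A strategy from $\mathsf{start}(u)$ picks exactly one transition at every node. It wins iff these transitions form an accepting run on $(\{u\},Y,\bar Z)$ for some $Y\subseteq X$. By monotonicity, ∃ve wins from $\mathsf{start}(u)$ iff $u\in G(X)$.

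Let $\sigma_\beta$ be a positional strategy that wins $H(G^\beta)$ on all of ∃ve's winning region. For a position $e$, let $b(e)$ be the least $\beta$, if any, such that she wins $H(G^\beta)$ from $e$. Put $\sigma(e)=\sigma_{b(e)}(e)$. Along a $\sigma$-play the value $b$ never increases, so an infinite play eventually follows a single $\sigma_\beta$. Hence $\sigma$ wins $H(G^\beta)$ from every $e$ with $b(e)\le\beta$.

Let $R(u)$ be the set of those $v$ for which some $\sigma$-play leads from $\mathsf{start}(u)$ to $\mathsf{stop}(v)$. If $u\in G(G^\beta)$, then $R(u)\subseteq G^\beta$. Moreover, $\sigma$ wins $H(R(u))$ from $\mathsf{start}(u)$, so $u\in G(R(u))$. Thus $R$ supports $G$. A positional strategy is coded by a fixed number of sets $\bar P$, and reachability under it is MSO-definable. ∎

*Proof of Lemma 5.* Take $h$ from (T3) for the comparability relation, and let $C_1$ be a large finite chain. Given $C_i$ with at least two elements, let $w_i$ be their longest common prefix. Let $C_{i+1}$ be a largest of the two sets $C_i\cap w_i0T$ and $C_i\cap w_i1T$, and pick $u_i=w_ix_i\in C_i\setminus C_{i+1}$. Since $|C_{i+1}|\ge(|C_i|-1)/2$, this gives arbitrarily long sequences.

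For $i<j$ write $w_j=w_iy_{ij}$. The word $y_{ij}$ is nonempty and shares no nonempty prefix with $x_i$. Colour the pair $i<j$ by $(h(w_i),h(x_i),h(y_{ij}))$. Ramsey's theorem gives a monochromatic triple $i<j<l$. Putting $y=y_{ij}$, we get

$$h(yy)=h(y),\qquad h(w_iy)=h(w_i),\qquad h(x_j)=h(x_i).$$

For $m<n$, the distinct nodes $w_iy^mx_i$ and $w_iy^nx_i$ therefore have the same triple in (T3) as $u_i$ and $u_j$. So the nodes $w_iy^nx_i$ form an infinite chain. ∎

## B Proof of Lemma 10

We transform the semantic game of $\varphi$.

**Counters.** Let the nonstandard rank $r$ have initial value $\alpha=\omega^{k_1}+\dots+\omega^{k_s}$. Every $\beta<\alpha$ is uniquely of the form

$$\omega^{k_1}+\dots+\omega^{k_{i-1}}+\big(\omega^{k_i-1}c_{k_i-1}+\dots+c_0\big),\qquad1\le i\le s,\quad c_j\in\mathbb N.$$

Call $i$ its *mode* and the $c_j$ its *digits*. The value $\alpha$ has the *initial* mode $s+1$ and no digits. Modes are stored in the control state.

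Replace $r$ by ranks $(r,0)<\dots<(r,k_1-1)<(r,*)$, all with the same owner. The last is standard, and the counters of the others hold the digits. At a visit to $r$ in mode $i$, the owner has two options:

- a skip of rank $(r,j)$, where $c_j$ is a digit of mode $i$;
- if $i>1$, a skip of rank $(r,*)$ that changes the mode to $i-1$.

A visit to a standard rank is a skip of that rank. Every visit makes the modes of all lower ranks initial. Counters that are not digits of the current mode are irrelevant, as they are chosen again before they are used.

Both options decrease the represented ordinal $\beta$. Moreover, for every $\beta'<\beta$ one of them yields a value at least $\beta'$: decrease the mode if the modes differ, and otherwise the highest digit that differs. So the winner of the semantic game can follow a winning strategy, copying the opponent's choices and keeping his or her own ordinals at least as large as prescribed. The owner of the greatest rank seen infinitely often is unchanged.

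**Modal moves.** The current point is kept on the stack, where it is placed at the start. To use a rule $(U,V,W)$, the moving player pops a word of $U$ and pushes a word of $V$, guessing runs of the automata. In between, the opponent may demand a proof that the remaining stack is in $W$. The moving player then pops it while guessing a run, and wins iff the run accepts.

We add three standard ranks below all others: the rank $0$ of pushes and pops, and above it one rank for each player. Each push is preceded by a skip of the moving player's new rank, so pushing forever loses. These moves affect no counter.

**Size.** There are at most $2^{|\varphi|}$ vectors of modes. If all the ordinals are powers of $\omega$, then $s=1$ for every rank. A play leaves the scope of a binder only by visiting a higher rank, and it sees no higher rank while inside. So after each visit, a rank has mode $1$ exactly when the current subformula is in the scope of its binder. The vector of modes is then determined by the subformula, and the game has polynomial size. ∎

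## C Proof of Theorem 12

The game $\widehat{\mathcal G}$ is finite and its winning condition is $\omega$-regular. By the Büchi–Landweber theorem [15], some player $P$ wins it with a finite-memory strategy $\sigma$. We show that $P$ wins $\mathcal G$. At first we ignore the counters of $P$, and we choose their values at the end.

Let $O$ be the opponent, and call the nonstandard ranks of $O$ *hostile*. For hostile $r$, let $c(r)$ be the current value of its counter and $N(r)$ the value most recently chosen for it. For other ranks put $c(r)=N(r)=0$. A *block* is the part of a play from a push to the matching pop.

### C.1 The simulation

Player $P$ maintains a $\sigma$-play $\rho$ of $\widehat{\mathcal G}$ that mirrors the real play. Each maximal completed block is represented by a jump carrying its greatest rank, each unmatched push by a descent, and each remaining skip by itself.

Every main position of $\rho$, with verdict $s$, is annotated with *prices* $t(r,p)\in\mathbb N\cup\{\infty\}$. When the position is created, they satisfy

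$$t(r,p)=\infty\ \text{ if }s(r,p)=P,\qquad t(r,p)\le N(r)\ \text{ if }s(r,p)=O. \tag{2}$$

Initially all finite prices are $0$. After a skip or a jump of rank $r$, the new verdict determines which prices are finite. Finite prices at hostile ranks $\ge r$ are inherited from the preceding position of $\rho$, and all other finite prices are $0$. This preserves (2): at hostile ranks $\ge r$, player $O$ gains no states and the counters have not been chosen anew.

Player $P$ chooses transitions by $\sigma$, and copies the transitions chosen by $O$ into $\rho$. It remains to describe pushes and pops.

**At a push**, with current prices $t$, player $P$ conducts both sides of the negotiation so that it ends with a descent. The new prices $t'$ are defined along the way. Consider a pair $(r,p)$.

- Suppose that $r$ belongs to $P$. If $\sigma$ makes an offer, $O$ accepts and $t'(r,p)=\infty$. If $\sigma$ gives up, then $t'(r,p)=0$.
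- Suppose that $r$ belongs to $O$. Define *offer $j$* as $(A^j,B^j)$, where
$$A^j=\{p'\mid t(r,p')\le j\},\qquad B^j=\begin{cases}\{p'\mid t(r,p')<j\}&\text{if $r$ is hostile,}\\A^j&\text{otherwise.}\end{cases}$$
If $\sigma$ would accept offer $j$ for some $j\le c(r)$, then $O$ makes the offer with the least such $j$, and $t'(r,p)=j$. Otherwise $O$ gives up and $t'(r,p)=\infty$.

**At a pop** into $p$, let $r$ be the greatest rank of the completed block, and let $t'$ be the prices set at its push. Claim 14 below shows that

$$c(r)<t'(r,p). \tag{3}$$

Player $P$ cuts $\rho$ back to the moment when $(r,p)$ was negotiated at that push.

- If $r$ belongs to $P$, then by (3) the strategy $\sigma$ made an offer. Now $O$ challenges it.
- If $r$ belongs to $O$, then $O$ now makes offer $c(r)$. The counter has not increased during the block, so this offer was among those considered at the push. By (3), $\sigma$ challenges it.

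In both cases $\rho$ continues with a jump of rank $r$ to the state $p$, and remains a $\sigma$-play.

**Claim 14.** *Suppose that the real play is about to pop into $p$, and let $c$ denote the values at this moment. Take a position of $\rho$ at or after the target of its last descent. Let $t$ be its prices, and let $r$ be the greatest rank of the later steps, or $0$ if there are none. Then $c(r)<t(r,p)$.*

*Proof.* We argue backwards along $\rho$. At the last position, the pop is consistent with the winning strategy $\sigma$, so $t(0,p)=\infty$.

Now consider a step of rank $r_0$ from prices $t$ to prices $t^+$. Let $r^+$ be the greatest later rank, and assume $c(r^+)<t^+(r^+,p)$. If $r^+>r_0$, the step does not change prices at $r^+$ and we are done. So let $r=r_0\ge r^+$. We may assume that $t(r,p)$ is finite.

Suppose that the step is a skip, or a jump of a rank that is not hostile. Then the new verdict assigns $p$ to $O$ at all ranks up to $r$, with price $t(r,p)$ at $r$ and price $0$ below. The assumption forces $r^+=r$, and then $c(r)<t(r,p)$.

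Otherwise the step is a jump of hostile rank $r$ using offer $j$, where $j$ was the value of the counter at that time. There are two cases.

- If $r^+<r$, then $c(r)=j$. The price $t^+(r^+,p)$ is positive and hence infinite. So $p\notin A^j$, which means $t(r,p)>j$.
- If $r^+=r$, then $c(r)<j$. Either $p\in B^j$ and $t(r,p)=t^+(r,p)$, or else $t(r,p)\ge j$.

In both cases $c(r)<t(r,p)$. ∎

Applied to the target of the last descent, the claim gives (3). So the simulation can always continue, and $P$ is never stuck.

### C.2 Infinite plays

For hostile $r$, each step of $\rho$ from prices $t$ to prices $t^+$ satisfies two conditions.

- **(a)** If the step is a skip or a jump of rank at most $r$, then every finite $t^+(r,p)$ equals $t(r,p)$.
- **(b)** If the step is a descent at which $(A,B)$ is accepted for $(r,p)$, then $t^+(r,p)$ is finite. Moreover, $t(r,p')\le t^+(r,p)$ for $p'\in A$, and $t(r,p')<t^+(r,p)$ for $p'\in B$.

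In the absence of higher ranks, prices along an $r$-thread therefore never decrease, and they increase at every tick. This proves the following claim.

**Claim 15.** *Let $r$ be hostile. Suppose that, from some point on, an infinite annotated play satisfies (a) and (b), has no step of rank $\ge r$, and has bounded finite prices at $r$. Then $r$ is not overused.*

Consider an infinite real play. At infinitely many moments the stack is no higher than at any later moment, and at those moments $\rho$ is a prefix of all its later versions. So $\rho$ converges to an infinite $\sigma$-play. The greatest rank seen infinitely often is the same in both plays.

As $\sigma$ wins, the greatest overused rank $r$ of the limit play belongs to $O$. Higher ranks occur only finitely often, so $N(r)$ is eventually constant. Now $r$ must occur infinitely often: by definition if it is standard, and by (2) and Claim 15 if it is hostile. So $O$ loses the real play.

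### C.3 The counters of the winner

Consider a moment when $P$ must choose the counter of a rank $r$, and let $h$ be the stack height. The *period* is the part of the play from this moment until the next move of rank above $r$, if any. The values $N(r')$ for $r'>r$ are already known and stay fixed during the period. Let $k$ be the number of pairs of a main position and a memory state of $\sigma$, and put

$$K=k\cdot\prod_{r'>r\text{ hostile}}(N(r')+2)^{|Q|}.$$

**Claim 16.** *Take an infix of $\rho$ whose positions all stand for moments of the period. It has at most $K$ steps of rank $r$, and every $r$-thread within it ticks at most $K|Q|$ times.*

*Proof.* Describe each moment by its main position, its memory state, and its prices at hostile ranks above $r$. By (2) there are at most $K$ descriptions. If the first bound fails, two equal descriptions enclose a step of rank $r$. If the second fails, two ticking descents end with equal descriptions and the same state of the thread.

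Repeat the part between these two moments forever. The result is a $\sigma$-play that overuses $r$ and eventually has no step of higher rank. Conditions (a) and (b) concern single steps, so they still hold for hostile ranks above $r$. By Claim 15, none of these ranks is overused. So the greatest overused rank belongs to $P$, which contradicts the choice of $\sigma$. ∎

Consider a block within the period that contains a move of rank $r$. Arrange its moves of rank $r$ as the leaves of an ordered tree, whose inner nodes are the blocks containing them. By Claim 16, applied just before the pop of a block, every node has at most $K$ children.

Fix a leaf, and let $E_1\supset\dots\supset E_n$ be the blocks on its branch. Let $\rho$ be the simulated play at the moment of that leaf. We bound the number of these blocks that have more than one child.

*Children to the left of the branch.* Each of them is a step of rank $r$ in $\rho$. So at most $K$ of the blocks have such a child.

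*Children to the right of the branch.* Let $E_l$ pop into $p_l$. Its greatest rank is $r$, so the jump that eventually represents it uses the offer $(A_l,B_l)$ for $(r,p_l)$ that was accepted at its push. For $l<n$, apply Claim 14 at the pop of $E_l$ to the target of the jump representing $E_{l+1}$. At that position, all finite prices at ranks up to $r$ are $0$, so the price given by the claim is infinite. Hence $p_l\in B_{l+1}$ if $E_l$ has a child to the right of $E_{l+1}$, and $p_l\in A_{l+1}$ otherwise.

The pushes of $E_1,\dots,E_n$ are consecutive descents of $\rho$, so $p_1,\dots,p_n$ is an $r$-thread. By Claim 16, at most $K|Q|$ of the blocks $E_l$ with $l<n$ have a child to the right of the branch.

Thus every branch has at most $K(|Q|+1)+1$ nodes with more than one child, and the block contains at most $K^{K(|Q|+1)+1}$ moves of rank $r$.

Finally, at most $h$ pops in the period remove symbols that were present at its beginning. They cut any finite prefix of the period into at most $h+1$ pieces. At the end of a piece, that piece is represented by an infix of $\rho$ with at most $K$ steps of rank $r$. Each such step is a single move or a block of the kind just considered. So the period contains at most

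$$(h+1)\cdot K^{K(|Q|+1)+2}$$

moves of rank $r$, whatever $O$ does. Player $P$ chooses this number as the value of the counter. Then $P$ never loses through a counter, and so wins $\mathcal G$. ∎
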